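\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\xe}{\mathbf{x}^{\varnothing}}
\newcommand{\boa}{\boldsymbol{\alpha}}
\newcommand{\bob}{\boldsymbol{\beta}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Heegaard Floer theory and flows with perfect fits]{Heegaard Floer theory and pseudo-Anosov flows with perfect fits: Markov partitions, zeta functions and finite covers}
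\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfieri and Tsang showed that if a pseudo-Anosov flow has no perfect fits relative to a collection $\C$ of closed orbits, then the sutured Floer homology of the complement of $\C$ is computed by a complex whose generators are labelled by closed multi-orbits. We obtain such a complex in the presence of perfect fits, by building a Heegaard diagram from a Markov partition. It computes the untwisted homology under a condition that is automatic on atoroidal manifolds, and a twisted homology in general, including for non-transitive flows. Distinct generators are distinct multi-orbits. The Euler characteristic is the reciprocal of the zeta function, over the full first homology group and with no assumption on $b_1$. When there are no perfect fits, we also show that the complement has a finite cover all of whose further covers have Floer homology of rank exponential in the degree.
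\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudo-Anosov flow} $\phi$ on a closed connected oriented 3-manifold $Y$ preserves two transverse singular foliations. Orbits in a leaf of the stable foliation $\Fo^s$ converge in the future, and orbits in a leaf of the unstable foliation $\Fo^u$ converge in the past. Both foliations are singular along a possibly empty link $L$ of closed orbits. Such a flow has infinitely many closed orbits, and this paper is about the Floer-theoretic information that they carry.

Throughout, $\C$ is a nonempty finite collection of primitive closed orbits containing $L$. Blowing up $\C$ gives a flow $\phi^\sharp$ on the exterior $Y^\sharp$ of $\C$. Each stable or unstable half-leaf of $\C$ leaves a closed orbit on $\partial Y^\sharp$. With these curves as sutures, $Y^\sharp$ is a balanced sutured manifold, and we write $SFH(Y^\sharp)$ for its sutured Floer homology over $\F=\Z/2$ \cite{Juh06}.

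\subsection{Closed orbits and Floer theory}

The model for building a topological invariant out of sets of closed orbits is embedded contact homology \cite{Hut14}. For hyperbolic flows the following is known.
\begin{itemize}
\item Counts of closed orbits compute Alexander polynomials and torsions. This goes back to Franks \cite{Fra81}, Fried \cite{Fri83} and S\'anchez-Morgado \cite{SM96}. J\'ez\'equel and Zung \cite{JZ24} treat transitive smooth pseudo-Anosov flows, and Parlak \cite{Par23} proves a counterpart for veering triangulations.
\item Suppose that $\phi$ has \emph{no perfect fits} relative to $\C$, meaning that no closed orbit of $\phi^\sharp$ is homotopic to the inverse of a closed orbit. Alfieri and Tsang \cite[Theorem 1.1]{AT25a} compute $SFH(Y^\sharp)$ from a complex whose generators are labelled by multi-orbits. If $b_1(Y^\sharp)\geq 2$, they show that it categorifies the zeta function of $\phi^\sharp$ over $H_1(Y^\sharp)/\mathrm{Torsion}$ \cite[Theorem 1.7]{AT25a}.
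\item In the same setting, they find two nonzero homology classes \cite[Theorem 1.4]{AT25a}, and more generally one class for each \emph{sleek} multi-orbit \cite{AT25b}. They also describe a related complex for Anosov flows due to Zung, whose relation to sutured Floer homology is conjectural \cite[Section 1.5]{AT25b}.
\end{itemize}

The construction of Alfieri and Tsang starts from a veering branched surface, and so it needs the absence of perfect fits. One can remove the perfect fits of a transitive flow by enlarging $\C$, but this changes the Floer group. For a non-transitive flow it cannot be done at all.

\subsection{Summary of the paper}

We call $\C$ \emph{ample} if the union of its stable leaves and the union of its unstable leaves are both dense in $Y$. If $\phi$ is transitive then every leaf is dense, so every $\C$ is ample. Non-transitive flows also have ample collections (Theorem \ref{thm:markov}). We will consider the following condition, a form of which appears in \cite{BTZ26}.
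\begin{enumerate}
\item[$(*)$] The flow $\phi$ is transitive, and no nonzero class in $H^1(Y;\R)$ both vanishes on each orbit of $\C$ and is nonnegative on all closed orbits.
\end{enumerate}
A \emph{simple multi-orbit} is a finite set of distinct primitive closed orbits of $\phi^\sharp$.

\begin{thm}\label{thm:main}
Let $\phi$ be any pseudo-Anosov flow and let $\C$ be ample. There is a balanced Heegaard diagram for $Y^\sharp$ and an injection $\x\mapsto\gamma_\x$ from its states to the simple multi-orbits. One state $\xe$ maps to the empty set, and
\[\s(\x)=\s(\xe)+PD[\gamma_\x].\]
Moreover:
\begin{enumerate}
\item If $(*)$ holds, the diagram can be chosen admissible. Thus the multi-orbits $\gamma_\x$ form a basis of a complex with homology $SFH(Y^\sharp)$.
\item In all cases, they form a basis of a complex over $\Lambda=\F((U))$ whose homology is the twisted group $SFH(Y^\sharp;\Lambda_\omega)$, for a class $\omega\in H^2(Y^\sharp)$ determined by the diagram.
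\end{enumerate}
In both complexes the differential preserves the homology class of a multi-orbit and changes the parity of its number of orbits.
\end{thm}

\begin{prop}\label{prop:star}
Condition $(*)$ holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is atoroidal, or more generally $\phi$ is transitive and $Y$ contains no non-separating torus;
\item the interior of $Y^\sharp$ is hyperbolic;
\item $\phi$ has no perfect fits relative to $\C$.
\end{enumerate}
\end{prop}

By (c), Theorem \ref{thm:main}(1) contains \cite[Theorem 1.1]{AT25a}. It is sharper even in that setting, since the complex of \cite{AT25a} can have several generators with the same multi-orbit. By (a), it applies to every pseudo-Anosov flow on a hyperbolic manifold, with $\C$ the singular link itself, or any single closed orbit if the flow is Anosov.

Injectivity gives the following bound in every grading. For $n$ less than twice the least period, equality is proved in \cite[Theorem 1.8]{AT25b}.

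\begin{cor}\label{cor:periodic}
Let $\phi$ be the suspension of a pseudo-Anosov map $f$, and let $f^\sharp$ be its blow-up along $\C$. Grade $SFH(Y^\sharp)$ by intersection number with the fiber, so that the lowest nonzero group has grading $0$. Then $\dim SFH(Y^\sharp,n)$ is at most the number of $f^\sharp$-invariant sets of cardinality $n$.
\end{cor}

Next let $H=H_1(Y^\sharp;\Z)$, torsion included, and identify $\mathrm{Spin}^c(Y^\sharp)$ with $H$ by sending $\s(\xe)$ to zero. The Euler product $\zeta_{\phi^\sharp}^{-1}=\prod_\gamma(1-[\gamma])$ over primitive closed orbits need not converge. Our diagram assigns a positive integer length $|\gamma|$ to each orbit, and we regularize the product as
\[Z(q)=\prod_\gamma\bigl(1-[\gamma]q^{|\gamma|}\bigr)\in\Z[H][[q]].\]
Let $w\colon H\to\{\pm1\}$ be the orientation character of $\Fo^s$ on $Y\setminus\C$. Let $\nu$ be the $\Z/2$-grading on $SFH(Y^\sharp)$ obtained from the Maslov parity, normalized so that $\xe$ is even, by reversing it in the summands where $w=-1$.

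\begin{thm}\label{thm:zeta}
Let $\phi$ be any pseudo-Anosov flow and let $\C$ be ample. Then $Z(q)$ is a polynomial, and
\[\chi_\nu(SFH(Y^\sharp))=Z(1)\quad\text{in }\Z[H].\]
If each class in $H$ contains only finitely many simple multi-orbits, then $Z(1)$ equals the unregularized product $\zeta_{\phi^\sharp}^{-1}$.
\end{thm}

Here the homology is untwisted, whether or not $(*)$ holds. Compared with \cite[Theorem 1.7]{AT25a}, we allow perfect fits, keep the torsion of $H$, and have no correction factors when $b_1(Y^\sharp)=1$.

Our last result returns to flows without perfect fits, and strengthens the known non-vanishing results after passing to a cover.

\begin{thm}\label{thm:growth}
Suppose that $\phi$ has no perfect fits relative to $\C$. There are a finite cover $M'\to Y^\sharp$ and a constant $c$ such that every connected cover $M''\to M'$ of finite degree $d$, with the lifted sutures, satisfies
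\[(4/3)^d\leq\dim SFH(M'')\leq c^d.\]
In particular $\log\dim SFH(M'')$ is comparable to the hyperbolic volume of $M''$.
\end{thm}

Some features of \cite{AT25a} are not extended here. Our diagram depends on a choice of Markov partition. We use $\s(\xe)$ as the origin of the grading without identifying it with the $\mathrm{spin}^c$ structure of the reversed flow. We also make no claim that $\xe$ survives in homology when there are perfect fits.

\subsection{Outline of the paper}

Sections \ref{sec:flows} and \ref{sec:sfh} contain the preliminaries on dynamics and on Floer homology. In Section \ref{sec:diagram} we construct the diagram. It has one $\alpha$-curve and one $\beta$-curve for each box of a flow box decomposition. Encoding states by embedded multi-loops is an idea of \cite{AT25a}. The handlebody we use is a version of the double ungluing in \cite[Section 6.3]{AT25a}, a section that is credited there to Zung. Similar thickened Markov partitions appear in work of B\'eguin and Bonatti on Smale flows \cite{BB02}.

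Section \ref{sec:complex} treats admissibility and proves Theorem \ref{thm:main}. Section \ref{sec:zeta} proves Theorem \ref{thm:zeta}. Section \ref{sec:covers} proves Theorem \ref{thm:growth}, and is the only section that relies on \cite{AT25b}.

\medskip
\noindent{\bf Notational conventions.} Paths and loops in a directed graph are directed. Unless a base vertex is given, loops are taken up to cyclic rotation. A loop is \emph{primitive} if it is not a proper power. An \emph{embedded multi-loop} is a finite, possibly empty, set of loops that together visit each vertex at most once.

\section{Pseudo-Anosov flows and flow box decompositions}\label{sec:flows}

We refer to \cite[Section 2]{AT25a} for background. Each leaf contains at most one primitive closed orbit $\gamma$, and the components of the leaf minus $\gamma$ are its \emph{half-leaves}. A stable half-leaf has coordinates $(\theta,t)\in S^1\times\R$ in which the flow translates $t$, and it spirals onto $\gamma$ as $t\to+\infty$. Stable and unstable half-leaves alternate around $\gamma$.

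A \emph{connecting orbit} is an orbit $o$ lying in both an unstable and a stable half-leaf of $\C$. It has a class $[o]\in H_1(Y,\C)$, represented by any path that runs from $\C$ to $o$ in the unstable half-leaf and returns to $\C$ in the stable one.

\subsection{Adapted decompositions}

We write a rectangle transverse to the flow as $I_s\times I_u$, where the segments $I_s\times\{u\}$ lie in stable leaves and the segments $\{s\}\times I_u$ lie in unstable leaves. A \emph{Markov partition} is a finite family of disjoint transverse rectangles, met by every orbit in bounded time, with the following property. The rectangles are tiled by finitely many strips $I_s\times J$, and also by strips $J'\times I_u$, and the first return map carries the interiors of the former homeomorphically onto the interiors of the latter.

\begin{thm}[Iakovoglou \cite{Iak24}; see also \cite{Iak25}]\label{thm:markov}
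Every pseudo-Anosov flow has an ample collection. For every ample $\C$ there is a Markov partition whose rectangles have their stable and unstable boundaries in the stable and unstable leaves of $\C$, respectively.
\end{thm}

A \emph{flow box} is a locally injective map $I_s\times I_u\times[0,1]\to Y$, injective on the interior, that sweeps a transverse rectangle forward along the flow. Its \emph{stable sides} are $I_s\times\partial I_u\times[0,1]$, and its \emph{unstable sides} are $\partial I_s\times I_u\times[0,1]$. They meet in four \emph{vertical edges}.

\begin{defn}[Adapted decomposition]\label{defn:adapted}
A decomposition \emph{adapted} to $\C$ is a family of flow boxes $F_1,\dots,F_n$ that cover $Y$, have disjoint interiors, and satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item Each top face is tiled by finitely many rectangles $I_s\times J$, and each bottom face by finitely many rectangles $J'\times I_u$. In $Y$ these are identified in pairs, top to bottom. We call them \emph{gates}.
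\item Stable sides lie in stable leaves of $\C$, and unstable sides in unstable leaves of $\C$.
\item $\C$ meets each box only in vertical edges.
\item The sides and gates are subcomplexes of a triangulation of $Y$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:exists}
If $\C$ is ample, there is a decomposition adapted to $\C$.
\end{lemma}
\begin{proof}
Take the partition of Theorem \ref{thm:markov} and sweep each strip $I_s\times J$ to its first return. The resulting boxes satisfy (a) and (b), the gates being the intersections of the two kinds of strips.

The link $\C$ meets each box in finitely many vertical segments. Cut the box along the stable and unstable slices through these segments. This gives (c) and preserves (b). For (a), consider a gate $P$. Suppose a stable cut of the box below meets the interior of $P$. Since $P$ has full stable width in that box, it contains the point of $\C$ responsible for the cut. So the cut continues into the box above. Symmetrically, an unstable cut of the box above that meets the interior of $P$ continues into the box below. Hence the pieces of $P$ are gates as in (a).

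Finally, all top and bottom faces are subrectangles of finitely many disjoint transverse rectangles. So the sides and gates meet in finitely many cells, and subdividing gives (d).
\end{proof}

\subsection{Spines}

Fix an adapted decomposition. Let $K^s$ be the union of the stable sides, $K^u$ the union of the unstable sides, and $K=K^s\cup K^u$. By (a), the stable edges of a gate lie in the stable sides of the box above it. Thus $K^s$ is forward invariant. Likewise $K^u$ is backward invariant.

\begin{lemma}\label{lem:spines}
The set $K^s$ is the union of $\C$ with one annulus in each stable half-leaf of $\C$. One boundary circle of each annulus wraps onto $\C$, and we call the other one \emph{free}. The same holds for $K^u$. Moreover
\[K^s\cap K^u=\C\sqcup h_1\sqcup\dots\sqcup h_m,\]
where each $h_j$ is a point or a compact segment of a connecting orbit $o_j$. It meets the free boundary of $K^s$ in a nonempty connected set, and likewise for $K^u$.
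\end{lemma}
\begin{proof}
By (c), a box meeting $\C$ occupies a single quadrant along each such vertical edge. So $K^s$ contains a neighborhood of $\C$ in each stable half-leaf. The part of $K^s$ in a half-leaf is a finite union of sides and is forward invariant. It therefore has the form $\{t\geq g(\theta)\}$, where $g$ is bounded, is continuous apart from finitely many jumps, and takes the smaller one-sided limit at each jump. This gives an annulus. Its free boundary is the graph of $g$ together with the vertical segments at the jumps.

By transversality and compactness, $K^s\cap K^u$ meets finitely many orbits. Those not in $\C$ are connecting orbits. Such an orbit meets $K^s$ in a closed forward ray and $K^u$ in a closed backward ray, so it meets $K^s\cap K^u$ in a single segment $h_j$. This segment starts on the graph of $g$, so it meets the free boundary of $K^s$ in an initial subsegment. The argument for $K^u$ is symmetric.
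\end{proof}

\begin{lemma}\label{lem:refine}
Given finitely many connecting orbits, there is an adapted decomposition for which they all occur among the $o_j$.
\end{lemma}
\begin{proof}
Cut every box vertically beneath the stable edges of the gates in its top face. Each old gate is now a whole top face, and the cuts in the box above divide it into new gates. So the result is again adapted, with the same $K^u$.

Let $\tau>0$ be a lower bound for the time needed to cross a box. Cutting does not affect this bound. The bottom edge of a stable side is a union of stable edges of gates, so the new $K^s$ contains $\phi_{-\tau}(K^s)$. Every connecting orbit has a backward ray in $K^u$ and a forward ray in $K^s$. After enough repetitions the two rays overlap.
\end{proof}

\subsection{The Markov graph}

The \emph{Markov graph} $X\subset Y\setminus K$ has a vertex at the center of each box and an edge passing upwards through each gate. It is strongly connected if $\phi$ is transitive. An orbit \emph{follows} a bi-infinite path in $X$ if it is a concatenation of vertical segments of the successive boxes, joined in the successive gates.

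We use the standard coding property of Markov partitions. Each bi-infinite path has exactly one such concatenation, and it depends continuously on the path. If two paths agree from some point on, the corresponding segments lie in common stable slices from that point on. The symmetric statement holds in the past.

\begin{lemma}\label{lem:loops}
There is a bijection between the primitive loops of $X$ and the primitive closed orbits of $\phi^\sharp$, which preserves free homotopy classes in $Y^\sharp$.
\end{lemma}
\begin{proof}
By uniqueness of the coding, every loop is followed by a closed orbit. A primitive closed orbit outside $\C$ misses $K$, because a leaf contains at most one closed orbit. So it follows a unique loop, to which it is homotopic in $Y\setminus K$. This loop is primitive, again by uniqueness.

If an orbit of $\C$ follows a path, it does so along vertical edges. Any one box of the path selects a quadrant at the orbit, and that quadrant determines the rest of the path. Hence the path is periodic. The primitive loops arising in this way correspond to the regions into which the half-leaves cut a thin tube around $\C$, and each loop is homotopic to the core of its region.

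An orbit with $k$ stable half-leaves has $2k$ such regions. The corresponding torus of $\partial Y^\sharp$ carries $2k$ closed orbits of $\phi^\sharp$, all homotopic to these cores. We match the two sets in cyclic order.
\end{proof}

We call the finitely many loops of the second kind \emph{boundary loops}. The \emph{length} $|\gamma|$ of a primitive closed orbit of $\phi^\sharp$ is the number of edges of its loop.

\section{Sutured Floer homology}\label{sec:sfh}

We collect the facts we need from \cite{Juh06, FJR11}, with the conventions of \cite{AT25a}.

\subsection{Diagrams and states}

A diagram $(\Sigma,\boa,\bob)$ presents the sutured manifold obtained from $\Sigma\times[-1,1]$ by attaching 2-handles along $\boa\times\{-1\}$ and $\bob\times\{1\}$. The sutures are $\partial\Sigma\times\{0\}$, with $R_-$ below them and $R_+$ above. Capping off a component of $\partial\Sigma$ with a disc attaches a 2-handle along the corresponding suture.

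A \emph{state} $\x$ consists of points $x_i\in\alpha_{\sigma(i)}\cap\beta_i$ for some permutation $\sigma$. Given two states, choose 1-chains $a\subset\boa$ and $b\subset\bob$ with $\partial a=\partial b=\y-\x$. Then $\s(\x)-\s(\y)=PD[a-b]$. After orienting the curves, put
\[\sgn(\x)=\sgn(\sigma)\prod_i\sgn(x_i),\]
where $\sgn(x_i)$ is the local intersection sign. This sign gives the Maslov grading modulo $2$.

\subsection{The chain complex}

A \emph{periodic domain} is an integral combination of the regions of $\Sigma\setminus(\boa\cup\bob)$ not meeting $\partial\Sigma$, whose boundary is a combination of whole curves. A balanced diagram is \emph{admissible} if no nonzero periodic domain has all its coefficients nonnegative. In that case the states are a basis of a complex computing $SFH$. Its differential preserves $\s$ and reverses the sign.

Any balanced diagram becomes admissible after an isotopy supported near finitely many properly embedded arcs \cite[proof of Proposition 3.15]{Juh06}. The arcs can be chosen to miss any given finite set. An isotopy creates and cancels states in pairs with the same $\mathrm{spin}^c$ structure and opposite signs. So the signed count of states gives the Euler characteristic in each $\mathrm{spin}^c$ structure, even for an inadmissible diagram.

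Finally, points $z_j\in\Sigma\setminus(\boa\cup\bob)$ determine a class $\omega\in H^2$, dual to the sum of the arcs $\{z_j\}\times[-1,1]$. In an admissible diagram, weight each holomorphic disc by $U^{\sum_j n_{z_j}}$, where $n_{z_j}\geq0$ is its multiplicity at $z_j$. This gives a complex over $\F[[U]]$. After inverting $U$, its homology is sutured Floer homology with the twisted coefficients $\Lambda_\omega$.

\section{From flow boxes to Heegaard diagram}\label{sec:diagram}

Fix an adapted decomposition and a triangulation as in Definition \ref{defn:adapted}(d). Let $\N(\cdot)$ denote the regular neighborhood of a subcomplex in the second barycentric subdivision. Then
\[\N(K)=\N(K^s)\cup\N(K^u),\qquad \N(K^s)\cap\N(K^u)=\N(\C)\sqcup\bigsqcup_j\N(h_j).\]
Let $N$ be the closure of $Y\setminus\N(K)$. We first recover $Y^\sharp$ from $N$ by attaching 2-handles, and then read off a diagram for $N$ from the boxes.

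\subsection{The 2-handles}

\begin{lemma}\label{lem:handles}
Each ball $\N(h_j)$ meets $N$ in an annulus $W_j$, and $E=N\cup\bigcup_j\N(h_j)$ is isotopic in $Y$ to $Y^\sharp$. The intersection $N\cap\N(\C)$ is a union of annuli whose cores become the sutures of $Y^\sharp$. The cocore of the 2-handle $\N(h_j)$, oriented from its unstable end to its stable end, represents $[o_j]\in H_1(E,\partial E)\cong H_1(Y,\C)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:spines}, $\N(h_j)\cap K^s$ is a disc that meets the free boundary of $K^s$ in one arc. Its frontier in $K^s$ is therefore one arc, and deleting these discs from an annulus of $K^s$ leaves an annulus. The same holds for $K^u$. After the deletions, the annuli are pairwise disjoint away from $\C$.

Hence the closure $V$ of $Y\setminus E$ consists of $\N(\C)$ and disjoint thickened annuli, which we call \emph{fins}. There is one fin for each half-leaf, attached along the curve in which that half-leaf leaves $\N(\C)$. Shrinking the fins is an isotopy from $V$ to $\N(\C)$. The components of $N\cap\N(\C)$ are the annuli between consecutive fins. Their cores have the slope and the number of the sutures of $Y^\sharp$.

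The sphere $\partial\N(h_j)$ meets $V$ in neighborhoods of the two frontier arcs. These are disjoint discs, one on a stable fin and one on an unstable fin. Their complement is the annulus $W_j$. Extending the cocore to $\C$ through the two fins gives a path representing $[o_j]$.
\end{proof}

\subsection{The Heegaard diagram}

The preimage of $K$ in the cube $F_i$ consists of the four sides and the edges of the gates. So the preimage $N_i$ of $N$ is a narrower cube with grooves. There is a groove in the top face, running in the $s$-direction, between any two adjacent gates. There are similar grooves in the bottom face, running in the $u$-direction. The manifold $N$ is obtained by gluing the $N_i$ along what remains of the gates. In particular it is a handlebody with spine $X$.

Let $R_-\subset\partial N$ be the union of the top grooves and the faces parallel to stable sides. Let $R_+$ be the union of the bottom grooves and the faces parallel to unstable sides. This makes $N$ a sutured manifold, with
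\[R_-\subset\N(K^s),\qquad R_+\subset\N(K^u).\]

Cut $N_i$ along the horizontal \emph{middle square} at height $1/2$. The lower half is a product $\Delta_i\times I_u$, where $\Delta_i$ is a comb-shaped disc in the $(s,t)$-plane. The upper half is a product $I_s\times\Delta_i'$, where $\Delta_i'$ is a comb-shaped disc in the $(u,t)$-plane. Here $I_s$ and $I_u$ have been slightly shortened. Consider the annuli
\[A_i=\partial\Delta_i\times I_u,\qquad B_i=I_s\times\partial\Delta_i'.\]
Let $\alpha_i$ and $\beta_i$ be their cores, and let $\Sigma_0=\bigcup_i(A_i\cup B_i)$.

These annuli overlap only in squares. The middle square of $F_i$ lies in $A_i\cap B_i$, and a gate from $F_i$ to $F_j$ lies in $A_j\cap B_i$. In each square the $\alpha$-curve runs in the $s$-direction and the $\beta$-curve in the $u$-direction, and the square spans the full width of both annuli. Thus $\Sigma_0$ is a plumbing of annuli, and is a regular neighborhood of $\boa\cup\bob$. We orient it using the normal that points out of the lower halves and into the upper halves.

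\begin{lemma}\label{lem:N}
$(\Sigma_0,\boa,\bob)$ is a balanced diagram for the sutured manifold $N$.
\end{lemma}
\begin{proof}
In the manifold presented by the diagram, attach the 2-handles along the whole annuli $A_i\times\{-1\}$ and $B_i\times\{1\}$. Shrinking the factor $[-1,1]$ leaves just the 2-handles, glued along the plumbing squares. The region $R_-$ then consists of the two end discs of each $\alpha$-handle and the parts of the $B_i$ outside the squares. The region $R_+$ has the symmetric description. This is exactly $N$, with the lower halves as $\alpha$-handles and the upper halves as $\beta$-handles. The diagram is balanced because there are $n$ curves of each kind and every region meets $\partial\Sigma_0$.
\end{proof}

\begin{lemma}\label{lem:sutures}
Up to isotopy, $\partial\Sigma_0$ consists of one core of each annulus $W_j$ and one core of each annulus of $N\cap\N(\C)$.
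\end{lemma}
\begin{proof}
The curves $\partial\Sigma_0=R_-\cap R_+$ lie in $\partial N\cap\N(K^s)\cap\N(K^u)$, which is the disjoint union of the annuli in the statement. Let $W$ be one of these annuli, slightly enlarged. One boundary circle of $W$ misses $\N(K^u)$, so it lies in the interior of $R_-$. The other misses $\N(K^s)$, so it lies in the interior of $R_+$. Hence $W$ contains a component of $\partial\Sigma_0$ parallel to its core.

If $W$ contained a second component, it would contain a whole component of $R_-$ or $R_+$. Each groove adjoins side faces of the same sign in the neighboring boxes, so every component of $R_\pm$ contains a face parallel to an entire side of a box. Such a face does not lie in the regular neighborhood of the 1-complex $K^s\cap K^u$. So there is no second component.
\end{proof}

Let $\Sigma$ be obtained from $\Sigma_0$ by capping off the boundary component in each $W_j$ with a disc. Let $D_j$ be the region of $\Sigma\setminus(\boa\cup\bob)$ containing that disc. The $D_j$ are the only regions that miss $\partial\Sigma$. Lemmas \ref{lem:handles}, \ref{lem:N} and \ref{lem:sutures} combine to give the following.

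\begin{prop}\label{prop:diagram}
$(\Sigma,\boa,\bob)$ is a diagram for the balanced sutured manifold $Y^\sharp$. In particular it is a balanced diagram. \qed
\end{prop}

\subsection{Heegaard states and their gradings}

\begin{prop}\label{prop:states}
The states of $(\Sigma,\boa,\bob)$ are in bijection with the embedded multi-loops of $X$. Through Lemma \ref{lem:loops}, this defines an injection $\x\mapsto\gamma_\x$ into the simple multi-orbits. If $\xe$ corresponds to the empty multi-loop, then $\s(\x)=\s(\xe)+PD[\gamma_\x]$.
\end{prop}
\begin{proof}
The set $\alpha_j\cap\beta_i$ has one point for each edge from $F_i$ to $F_j$, and one more point $c_i$, in the middle square, when $i=j$. A state containing $c_i$ uses no edge at $F_i$. A state not containing $c_i$ uses exactly one outgoing edge, on $\beta_i$, and exactly one incoming edge, on $\alpha_i$. So the edges of a state form an embedded multi-loop, and every embedded multi-loop arises from exactly one state. Its loops are distinct and primitive, which gives the injection.

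We have $\xe=\{c_1,\dots,c_n\}$. For each box $F_i$ visited by the multi-loop, let $a$ run along $\alpha_i$ from the incoming gate to $c_i$, and let $-b$ run along $\beta_i$ from $c_i$ to the outgoing gate. Both arcs lie in the ball $N_i$. So $a-b$ is homotopic to the multi-loop, and hence to $\gamma_\x$.
\end{proof}

\begin{prop}\label{prop:signs}
The curves can be oriented so that $\sgn(\x)=(-1)^{\#\gamma_\x}\,w([\gamma_\x])$, where $\#\gamma_\x$ is the number of orbits in $\gamma_\x$.
\end{prop}
\begin{proof}
Choose the coordinates $(s,u,t)$ of each box to be positively oriented. The gluing at a gate $e$ either preserves both of the directions $s$ and $u$, or reverses both. Put $w(e)=1$ or $-1$ accordingly. The product of the $w(e)$ along a loop is the value of $w$ on its class.

Orient $\alpha_i$ along $\partial_s$ and $\beta_i$ along $\partial_u$ at $c_i$. The normal to $\Sigma$ is $\partial_t$ there, so $c_i$ is positive. At a gate $e$, the $\alpha$-curve runs along $-\partial_s$ in the box above, the $\beta$-curve runs along $-\partial_u$ in the box below, and the normal is $-\partial_t$. So the intersection sign is $-w(e)$. An embedded loop $\gamma$ of length $\ell$ is an $\ell$-cycle of $\sigma$, and contributes
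\[(-1)^{\ell-1}\prod_{e\in\gamma}(-w(e))=-w([\gamma])\]
to $\sgn(\x)$.
\end{proof}

\section{The chain complex}\label{sec:complex}

\subsection{Admissibility}

\begin{lemma}\label{lem:periodic}
If $(\Sigma,\boa,\bob)$ is not admissible, there is a nonzero class $\xi\in H^1(Y,\C;\R)$ with $\xi([o_j])\geq0$ for all $j$.
\end{lemma}
\begin{proof}
Let $\sum_j n_jD_j$ be a nonzero periodic domain with all $n_j\geq0$. Close it up with cores of the $\alpha$- and $\beta$-handles to get a 2-cycle in $E$. The cocore of $\N(h_j)$ runs from $R_+$ to $R_-$ and crosses $\Sigma$ once, in $D_j$. So its intersection number with the 2-cycle is $n_j$, up to a sign independent of $j$. By Lemma \ref{lem:handles}, the dual class in $H^1(E,\partial E)\cong H^1(Y,\C)$, or its negative, satisfies $\xi([o_j])=n_j$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that $(*)$ holds. If $\xi\in H^1(Y,\C;\R)$ is nonnegative on all connecting orbits, then $\xi=0$.
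\end{lemma}
\begin{proof}
Let $c$ and $c'$ be based boundary loops of $X$, at orbits $\gamma,\gamma'\in\C$. Let $p$ be any path from the base vertex of $c$ to that of $c'$. Such paths exist because $X$ is strongly connected. Inside the first and last boxes, join the ends of $p$ to the vertical edges that follow $c$ and $c'$. This defines a class $[p]\in H_1(Y,\C)$.

Consider the orbit following $\cdots ccpc'c'\cdots$. It is either a connecting orbit of class $[p]$, or an orbit of $\C$, in which case $[p]=0$. Thus $\xi([p])\geq0$.

Given any loop of $X$, we can choose $p$ to meet it, and then insert arbitrarily many copies of the loop into $p$. It follows that the image of $\xi$ in $H^1(Y;\R)$ is nonnegative on all loops, and hence on all closed orbits. This image vanishes on $\C$, so it is zero by $(*)$. Therefore $\xi$ is the coboundary of a locally constant function $f$ on $\C$. Now $\xi([p])=f(\gamma')-f(\gamma)\geq0$ for every ordered pair $\gamma,\gamma'$. So $f$ is constant and $\xi=0$.
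\end{proof}

\begin{prop}\label{prop:admissible}
If $(*)$ holds, some adapted decomposition gives an admissible diagram.
\end{prop}
\begin{proof}
By Lemma \ref{lem:cone}, the open sets $\{\xi:\xi([o])<0\}$, where $o$ ranges over the connecting orbits, cover the unit sphere of $H^1(Y,\C;\R)$. Choose a finite subcover. By Lemma \ref{lem:refine}, there is an adapted decomposition in which the chosen orbits occur among the $o_j$. Its diagram is admissible by Lemma \ref{lem:periodic}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The diagram, the injection and the formula for $\s(\x)$ come from Lemma \ref{lem:exists} and Propositions \ref{prop:diagram} and \ref{prop:states}. Part (1) is Proposition \ref{prop:admissible}.

For (2), choose a point $z_j$ in each $D_j$, and let $\omega$ be the resulting class. Make the diagram admissible by an isotopy missing the $z_j$, and let $C$ be the weighted complex over $\F[[U]]$ from Section \ref{sec:sfh}. The quotient $C/UC$ counts the discs that miss all the $z_j$, so its homology is $SFH(N)$. We can also compute $SFH(N)$ from $(\Sigma_0,\boa,\bob)$. Every region of that diagram meets the boundary, so it is admissible and has zero differential. Thus $H_*(C/UC)$ has the states $\x$ of Proposition \ref{prop:states} as a basis, with their signs and $\mathrm{spin}^c$ structures.

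Whenever a matrix entry of the differential of $C$ is a unit of $\F[[U]]$, cancel the two corresponding generators by Gaussian elimination. This preserves the gradings and the chain homotopy type. The process ends with a free complex $C'$ whose differential vanishes modulo $U$. Then $C'/UC'\cong H_*(C/UC)$, and by Nakayama's lemma homogeneous lifts of the states form a basis of $C'$. Inverting $U$ proves (2).

In both complexes the differential preserves $\s$, and hence $[\gamma_\x]$ and $w([\gamma_\x])$. It reverses the sign, so by Proposition \ref{prop:signs} it changes the parity of $\#\gamma_\x$.
\end{proof}

\subsection{When the hypothesis holds}

We use Mosher's transverse surface theorem \cite{Mos92}; see also \cite{LMT24}. It says that for a transitive pseudo-Anosov flow, an integral class in $H^1(Y)$ is nonnegative on closed orbits if and only if it is dual to an embedded surface almost transverse to the flow. Such a surface $S$ satisfies the index formula
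\[\chi(S)=\sum_{\gamma\in L}\bigl(1-\tfrac{p_\gamma}{2}\bigr)\,S\cdot\gamma,\]
where $p_\gamma$ is the number of prongs at $\gamma$.

\begin{proof}[Proof of Proposition \ref{prop:star}]
(a) Suppose that $\phi$ is transitive and $(*)$ fails. The classes that vanish on $\C$ and are nonnegative on closed orbits form a rational polyhedral cone, since it suffices to test the finitely many embedded loops of $X$. So this cone contains a nonzero integral class, which is dual to an almost transverse surface. Each component of the surface pairs nonnegatively with the orbits of $\C$, and the pairings sum to zero, so they all vanish. By the index formula every component is a torus. One of them is non-separating, as the class is nonzero.

If $Y$ is atoroidal then $\phi$ is transitive, by a result of Mosher recalled in \cite[Section 2.1]{AT25a}. Also $Y$ is irreducible, so a non-separating torus would be essential.

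(b) A class in $H^1(Y;\R)$ vanishing on $\C$ is the same as a class in $H^1(Y^\sharp;\R)$ vanishing on $\partial Y^\sharp$. So $(*)$ depends only on $\phi^\sharp$. We may blow down $\phi^\sharp$ along any slopes that meet the stable boundary orbits at least twice \cite[Section 2.1]{AT25a}. By Thurston's Dehn filling theorem, we can choose the slopes so that the closed manifold is hyperbolic. Now apply (a).

(c) In this case the interior of $Y^\sharp$ has a veering triangulation \cite[Theorem 2.5]{AT25a}. It is therefore hyperbolic \cite{HRST11}, and (b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
A suspension flow has no perfect fits, so Theorem \ref{thm:main}(1) applies. Every nonempty multi-orbit meets the fiber positively. So $\xe$ is alone in the lowest grading, and survives in homology. The generators in grading $n$ are distinct simple multi-orbits meeting the fiber $n$ times, and these are the suspensions of $f^\sharp$-invariant sets of cardinality $n$.
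\end{proof}

\section{Categorification of the zeta function}\label{sec:zeta}

By Lemma \ref{lem:loops}, the graph $X$ counts each closed orbit of $\phi^\sharp$ exactly once, including those on the boundary. This is why no correction factors appear.

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Using a maximal tree of $X$, label each edge $e$ by an element $[e]\in H$ so that the product of the labels along a loop is its homology class. Let $T$ be the matrix over $\Z[H]$ whose $(i,j)$ entry is the sum of the labels of the edges from $F_i$ to $F_j$. The Bowen--Lanford identity \cite{BL70} states that
\[\det(I-qT)=\prod_c\bigl(1-[c]q^{|c|}\bigr),\]
where $c$ ranges over the primitive loops. It holds with independent variables as labels, and hence over any commutative ring. By Lemma \ref{lem:loops} the right side is $Z(q)$, which is therefore a polynomial.

The terms in the expansion of the determinant are indexed by embedded multi-loops. A loop $c$ of length $\ell$ contributes the factor $(-1)^{\ell-1}(-q)^\ell[c]=-q^\ell[c]$. By Propositions \ref{prop:states} and \ref{prop:signs},
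\[Z(1)=\sum_\x(-1)^{\#\gamma_\x}[\gamma_\x]
=\sum_{h\in H}w(h)\Bigl(\sum_{[\gamma_\x]=h}\sgn(\x)\Bigr)h.\]
By Section \ref{sec:sfh}, the inner sum is the Maslov Euler characteristic of $SFH(Y^\sharp,h)$, whether or not the diagram is admissible. So the right side is $\chi_\nu(SFH(Y^\sharp))$.

Finally, the coefficient of $h$ in the expansion of $Z(q)$ is a sum over the simple multi-orbits in the class $h$. If these sums are finite, we may set $q=1$ term by term.
\end{proof}

The Maslov Euler characteristic is the sutured torsion of \cite{FJR11}. So $Z(1)$ is that torsion twisted by $w$, as one expects from \cite{JZ24, Par23}. In particular, up to multiplication by $\pm h$ with $h\in H$, it does not depend on the decomposition.

\section{Growth in finite covers}\label{sec:covers}

In this section $\phi$ has no perfect fits relative to $\C$. Then $\phi$ is transitive, and $M=Y\setminus\C$ is hyperbolic. Put $\pi=\pi_1(M)$. We will find a horseshoe whose branches are far apart in a finite cover, and count its multi-orbits with a permanent. Separating pieces of a Markov graph in finite covers is an idea that appears in work of Liu \cite{Liu20}.

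\subsection{Sleek multi-orbits}

Let $G$ be the dual graph of the veering branched surface of $(\phi,\C)$. Each loop of $G$ corresponds to a closed orbit of $\phi^\sharp$ homotopic to it \cite[Section 4.4]{AT25a}. A multi-orbit is \emph{sleek} if all the multi-loops of $G$ corresponding to it are embedded.

\begin{thm}[Alfieri--Tsang {\cite[Theorem 1.7]{AT25b}}]\label{thm:sleek}
In the complex of \cite{AT25a}, the generators labelled by a given sleek multi-orbit span a direct summand with one-dimensional homology. Hence $\dim SFH(Y^\sharp)$ is at least the number of sleek multi-orbits.
\end{thm}

Veering branched surfaces lift to finite covers, so this applies to every finite cover of $Y^\sharp$.

We recall how loops of $G$ determine orbits; see \cite{LMT23} and the proof of \cite[Theorem 2.5]{AT25a}. Let $\mathcal O$ be the orbit space of $\phi$ in $\widetilde Y$. The orbit space $\mathcal P$ of the universal cover $\widetilde M$ is the universal cover of $\mathcal O\setminus\widetilde\C$, and $\widetilde M\cong\mathcal P\times\R$. A \emph{maximal rectangle} in $\mathcal P$ is a lift of $R\setminus\widetilde\C$, where $R\subset\mathcal O$ is a compact rectangle with no point of $\widetilde\C$ inside and one in the interior of each edge. Maximal rectangles cover $\mathcal P$, and form finitely many $\pi$-orbits. They are the vertices of the lift of $G$ to $\widetilde M$.

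If a loop of $G$ corresponds to a closed orbit in $M$, then each of its lifts is an embedded line, all of whose vertices contain the matching lift of the orbit. Two passages of a multi-loop through one vertex therefore give two different lifts through one maximal rectangle. This proves the following criterion, in $M$ and in each of its finite covers.

\begin{lemma}\label{lem:criterion}
A simple multi-orbit in the interior is sleek if no maximal rectangle contains two of its lifts. \qed
\end{lemma}

\subsection{A horseshoe}

\begin{lemma}\label{lem:horseshoe}
There are loops $a,b$ of $X$, based at a common vertex, which freely generate a subgroup of $\pi$, and such that no orbit of $\C$ follows a bi-infinite word in $a$ and $b$.
\end{lemma}
\begin{proof}
The paths followed by $\C$ are the finitely many periodic paths given by boundary loops. Let $v$ be a based loop that occurs in none of them, for instance a high power of the loop of a closed orbit outside $\C$.

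As $X$ is strongly connected, its based loops generate $\pi_1(X)$, which surjects onto $\pi$ by Lemma \ref{lem:handles}. So the based loops beginning with $v$ generate $\pi$. Since $\pi$ is not abelian, two of them do not commute in $\pi$. Non-commuting elements of a torsion-free Kleinian group have disjoint fixed sets at infinity. By ping-pong, high powers $a,b$ of them freely generate a subgroup. Every bi-infinite word in $a$ and $b$ contains $v$.
\end{proof}

The orbits following these words form a compact invariant set $\Omega\subset M$. A \emph{line} is a sequence $(g_i)_{i\in\Z}$ in $\pi$ with $g_{i+1}\in\{g_ia,g_ib\}$, up to shifting the indices. It describes a path in the lift of $X$ to $\widetilde M$, and so determines an orbit in $\widetilde M$ lying over $\Omega$.

\begin{lemma}\label{lem:finite}
There is a finite set $S\subset\pi$ with the following property. If the orbits of two lines lie in a common maximal rectangle, then the lines contain elements $g$ and $g'$, respectively, with $g^{-1}g'\in S$.
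\end{lemma}
\begin{proof}
By continuity of the coding, there is a compact set $J\subset\widetilde M$ such that the orbit of each line $(g_i)$ lies in $\bigcup_i g_iJ$.

Let $R$ be a maximal rectangle. The orbits over $\Omega$ form a closed subset of $\mathcal O$ missing $\widetilde\C$, so those in $R$ form a compact set. Hence some compact set $T_R\subset\widetilde M$ meets all of them. The set $S_R=\{g:gJ\cap T_R\neq\varnothing\}$ is finite, and every line whose orbit lies in $R$ contains an element of $S_R$. Let $S$ be the union of the sets $S_R^{-1}S_R$, over representatives $R$ of the finitely many $\pi$-orbits of maximal rectangles.
\end{proof}

\subsection{The counting argument}

We use two further results. First, finitely generated subgroups of $\pi$ are separable, that is, they are intersections of finite-index subgroups \cite{Wis21, Ago13}. Second, a nonnegative integer $d\times d$ matrix with all row and column sums equal to $3$ has permanent at least $(4/3)^d$ \cite{Voo79, Sch98}.

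\begin{proof}[Proof of Theorem \ref{thm:growth}]
Choose an integer $r\geq1$ larger than the word length, in $a$ and $b$, of every element of $S\cap\langle a,b\rangle$. Put
\[\Gamma=\langle a^r,b^r\rangle,\qquad Q=\{a^i,b^i:0\leq i<r\}.\]
By separability there is a finite-index subgroup $\pi'\supset\Gamma$ with $\pi'\cap QSQ^{-1}\subset\Gamma$. Let $M'$ be the corresponding cover of $Y^\sharp$.

A \emph{long line} is a sequence $(k_i)$ in $\pi'$ with $k_{i+1}\in\{k_ia^r,k_ib^r\}$, up to shift. It subdivides into a line, whose elements have the form $k_iq$ with $q\in Q$. We claim that if the orbits of two long lines lie in a common maximal rectangle, then the long lines have a common element.

Indeed, Lemma \ref{lem:finite} gives $g=kq$ and $g'=k'q'$ with $g^{-1}g'\in S$, where $k,k'$ lie on the two long lines. Then $k^{-1}k'\in\pi'\cap QSQ^{-1}\subset\Gamma$, so both long lines lie in the coset $k\Gamma$. The Cayley tree of $\Gamma$, with each edge divided into $r$ parts, is a subtree of the Cayley tree of $\langle a,b\rangle$. So disjoint long lines in $k\Gamma$ subdivide into lines at distance at least $r$. But $g^{-1}g'$ lies in $S\cap\langle a,b\rangle$, and so has length less than $r$. This proves the claim.

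Now let $\pi''\subset\pi'$ have index $d$, with corresponding cover $M''$. Let $\Theta$ be the directed graph on the $d$ cosets $\pi''k$, $k\in\pi'$, with edges given by right multiplication by $a^r$ and $b^r$. Its embedded multi-loops are counted by the permanent of $I+P_a+P_b$, where $P_a$ and $P_b$ are the two permutation matrices. So there are at least $(4/3)^d$ of them.

An embedded multi-loop $\mu$ of $\Theta$ determines a multi-orbit $\gamma_\mu$ in $M''$. The lifts of $\mu$ are pairwise disjoint long lines, and the lifts of $\gamma_\mu$ are their orbits. By the claim, no maximal rectangle contains the orbits of two of these long lines. In particular their orbits are distinct, so $\gamma_\mu$ is simple. By Lemma \ref{lem:criterion} it is sleek.

It remains to check that $\gamma_\mu$ determines $\mu$. Suppose that two long lines, each lifting a loop of $\Theta$, have the same orbit. By the claim they lie in one coset $k\Gamma$. Each is invariant under a nontrivial element of $k\Gamma k^{-1}$, and these two elements lie in the cyclic stabilizer of the orbit. So they have a common nontrivial power. Both long lines are the axis of that power in the tree $k\Gamma$, and hence they coincide.

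Theorem \ref{thm:sleek} now gives $\dim SFH(M'')\geq(4/3)^d$. For the upper bound, the diagram of \cite{AT25a} has one $\beta$-curve for each sector of the branched surface, and each meets $\boa$ in four points. If the branched surface of $M'$ has $n'$ sectors, then $\dim SFH(M'')\leq4^{n'd}$.
\end{proof}

\end{document}
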